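\documentclass{article}
\usepackage[a4paper, left=3.5cm, right=3.5cm, top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\free}{\textstyle\bigwedge}

\title{Min-max classes of bounded Dirichlet energy\\ and unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that the lower bound on index plus nullity expected of a $k$-parameter min-max is false for harmonic maps from surfaces. For every closed orientable domain and every metric on a closed simply connected four-manifold with $b_2\geq3$, we find homology classes of maps of arbitrarily high degree whose min-max energies stay bounded. When the domain is a disc we determine exactly which simply connected targets have such rational classes.
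\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact Riemannian surface and let $N\subset\mathbb{R}^l$ be a closed Riemannian manifold. Harmonic maps $u:\Sigma\to N$ are the critical points of the Dirichlet energy
\[
E[u]=\frac12\int_\Sigma|\nabla u|^2.
\]
Since $E$ fails the Palais--Smale condition, min-max arguments are usually run for a perturbation of it, such as the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU} or the $\varepsilon$-energy of Lamm \cite{Lamm},
\[
E_\varepsilon[u]=E[u]+\frac{\varepsilon}{2}\int_\Sigma|\Delta u|^2.
\]
As the perturbation is removed, critical points of bounded energy subconverge to a bubble tree. For us a bubble tree is any finite collection $T$ consisting of one harmonic map $\Sigma\to N$ and some non-constant harmonic maps $\Sp^2\to N$. We write $I(u)$ for the extended index of a critical point, that is its Morse index plus its nullity. We write $E[T]$ and $I(T)$ for the sums over the members of $T$.

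Before the limit is taken, min-max over a homology class of degree $k$ gives a critical point with $\mathrm{Ind}(u)\leq k\leq I(u)$. A basic question is how much of this information reaches the bubble tree. The min-max energy does, by work of Jost \cite{Jost}, Lamm \cite{LammEntropy} and Colding and Minicozzi \cite{CM}. So does the upper bound on the index, see Micallef and Moore \cite{MM} and Sun \cite{Sun}.

The lower bound is harder, because negative directions may be lost in the necks. Yin \cite{Yin}, Da Lio, Gianocca and Rivi\`ere \cite{DGR} and Hirsch and Lamm \cite{HL} proved that $I$ is upper semicontinuous along sequences of harmonic maps. With min-max in view, Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} proved the same for $\alpha$-harmonic maps into round spheres, and this was extended to homogeneous targets in \cite{Sch}. For other targets the necks can converge to geodesics \cite{LW1,RobertsNecks} and the lower bound has remained open. The examples of energy loss in \cite{LW2,BR} do not decide it, since they consist of minimisers in varying homotopy classes.

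We will show that the lower bound is false, whichever perturbation is used. We first fix the setting.

\begin{Def}\label{def:width}
Let $N$ be connected and simply connected. Let $\Sigma$ be a closed connected orientable surface or a closed disc. Let $X$ be a path component of the space of continuous maps $\Sigma\to N$, with fixed smooth boundary values in the case of the disc. Set
\[
X^\Lambda=\{u\in X\cap W^{1,2}:E[u]\leq\Lambda\},
\]
with the topology of $C^0\cap W^{1,2}$. The width of $h\in H_k(X)$ is
\[
w(h)=\inf\{\Lambda: h\text{ lies in the image of }H_k(X^\Lambda)\to H_k(X)\}.
\]
All homology and cohomology is taken with rational coefficients.
\end{Def}

The problem is then whether the following holds.
\begin{equation}\tag{$*$}\label{eq:question}
\begin{gathered}
\text{For each non-zero }h\in H_k(X)\text{ there is a bubble tree }T\\
\text{with }E[T]=w(h)\text{ and }I(T)\geq k.
\end{gathered}
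\end{equation}
On a closed surface \eqref{eq:question} would force the widths to tend to infinity with $k$. For closed geodesics they do, and Gromov \cite{Gromov} showed that the min-max lengths grow linearly.

Our approach resembles that of Roberts' study of low energy $\varepsilon$-harmonic maps \cite{Roberts}, which builds on Malchiodi, Rupflin and Sharp \cite{MRS}, Rupflin \cite{Rupflin} and Sharp \cite{Sharp}. One writes down an explicit space $\mathcal{Z}$ of singularity models, expands the energy on $\mathcal{Z}$, and reduces the problem for general maps to one about $\mathcal{Z}$. In \cite{Roberts} a bubble of radius $1/\lambda$ is attached using a derivative of the Green's function. This has a cost of order $\lambda^{-2}$, which is balanced against the cost $\varepsilon\lambda^2$ of the perturbation. We borrow this balancing for part \textit{2.} of Theorem \ref{thm:closed}.

We attach the bubble using the Green's function of a small disc itself, composed with a loop $\gamma$ in $N$. For a base map $v$ and a bubble $\omega$, the model $z$ then satisfies
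\[
E_\varepsilon[z]=E[v]+E[\omega]+\frac{\pi}{\log\lambda}\int_0^1|\dot\gamma|^2+\mathcal{O}(\varepsilon\lambda^2),
\]
where the error depends on $v,\gamma,\omega$. The parameters of $\mathcal{Z}$ now include the whole loop space of $N$, and any compact family of loops becomes cheap as $\lambda\to\infty$. Two things then have to be proved. The first is that the homology of these families can survive in $X$. The second, needed for the converse on the disc, is that there is no other way for the widths to stay bounded.

\vspace{3mm}
Our main results are the following two theorems. The metrics on $\Sigma$ and $N$ are arbitrary in both.

\begin{theorem}\label{thm:closed}
Let $\Sigma$ be closed and let $X$ consist of the null-homotopic maps. Suppose that the Hurewicz map $\pi_4(N)\otimes\Q\to H_4(N)$ is not injective. Then there exist $r,\Lambda,K>0$ and non-zero classes $h_j\in H_{r+2j}(X)$, $j\geq1$, such that
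\begin{enumerate}
\item $w(h_j)\leq\Lambda$ for all $j$,
\item if $0<\varepsilon<e^{-2}$ and $j\leq|\log\varepsilon|^{1/2}$, then at the min-max level of $E_\varepsilon$ over $h_j$ there is an $\varepsilon$-harmonic map $u$ with $E_\varepsilon[u]\leq\Lambda$ and $I(u)\geq r+2j$,
\item every bubble tree with $E[T]\leq\Lambda$ has $I(T)\leq K$.
\end{enumerate}
In particular \eqref{eq:question} fails for all but finitely many of the $h_j$.
\end{theorem}

Recall that $N$ is rationally elliptic if $\bigoplus_i\pi_i(N)\otimes\Q$ is finite dimensional, and rationally hyperbolic otherwise.

\begin{theorem}\label{thm:disc}
Let $\Sigma$ be a disc. For any boundary values and any component $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\Lambda$, non-zero classes of width at most $\Lambda$ occur in only finitely many degrees.
\item[(b)] $N$ is rationally elliptic, and for every $i$ the Whitehead product $\pi_2(N)\times\pi_{2i+1}(N)\to\pi_{2i+2}(N)$ takes only torsion values.
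\end{enumerate}
\end{theorem}

These give counterexamples among familiar manifolds.

\begin{corollary}\label{cor:examples}
Statement \eqref{eq:question} fails for every choice of metrics if either
\begin{enumerate}
\item $\Sigma$ is closed, $X$ consists of the null-homotopic maps, and $N$ is a four-manifold with $b_2\geq3$ or a six-manifold with $b_2,b_3>0$, or
\item $\Sigma$ is a disc with constant boundary values and $N$ is rationally hyperbolic.
\end{enumerate}
\end{corollary}

The first case includes K3 surfaces and all simply connected Calabi--Yau threefolds. We note that on closed surfaces we prove only a sufficient condition for bounded widths, and that we do not obtain a rate of growth in Theorem \ref{thm:disc}.

In degree zero the mechanism is known. If $\pi_1(N)$ is infinite, its action on $\pi_2(N)$ can produce infinitely many homotopy classes of bounded energy, and this is what \cite{LW2} exploits. Van Schaftingen \cite{VS} showed, by extending maps to hyperbolic space, that bounded energy determines the homotopy class up to this action and finitely many choices. Section \ref{sec:reduction} adapts his argument to families. The cocycles in Lemma \ref{lem:closed} use a device of Vigu\'e-Poirrier and Sullivan \cite{VPS} from the closed geodesic problem.

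\section{The space of bubbles with necks}

Fix $p_0\in N$. Let $\Omega N$ be the space of loops based at $p_0$, and let $\Omega^2N$ be the space of maps from the closed unit disc to $N$ which send the boundary to $p_0$. Write $\Omega_0^2N$ for the component of the constant map.

Choose isothermal coordinates in which $\overline{\D}_1=\{|x|\leq1\}$ lies in the interior of $\Sigma$. If $\Sigma$ is closed, let $\mathcal{M}_*$ be the space of continuous maps which send a fixed point of $\partial\D_1$ to $p_0$. If $\Sigma$ is a disc, let $\mathcal{M}_*$ be the space of those which send $\partial\Sigma$ to $p_0$, so that $\mathcal{M}_*\cong\Omega^2N$.

We call $v\in\mathcal{M}_*$, $\gamma\in\Omega N$ and $\omega\in\Omega^2N$ admissible if they are smooth and equal to $p_0$ near $\overline{\D}_1$, $\{0,1\}$ and $\partial\D_1$ respectively. For an admissible triple and $\lambda\geq e$ set
\begin{equation}\label{eq:model}
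z_{v,\gamma,\omega,\lambda}=\begin{cases}
v&\text{on }\Sigma\setminus\D_1,\\
\gamma\big(-\log|x|/\log\lambda\big)&\text{if }1/\lambda\leq|x|\leq1,\\
\omega(\lambda x)&\text{if }|x|\leq1/\lambda.
\end{cases}
\end{equation}
These smooth maps make up $\mathcal{Z}$.

We will need a description of \eqref{eq:model} up to homotopy. Let $\gamma\cdot\omega\in\Omega^2N$ be the map which runs through $\gamma$ radially on an outer annulus and is a rescaling of $\omega$ inside. Let $v+\omega\in\mathcal{M}_*$ be obtained by pinching a sphere off $\Sigma$ at the base point and mapping it by $\omega$. On $\Omega^2N$ this is the usual homotopy commutative sum. Both operations are associative up to homotopy, and $v\mapsto v+\omega$ is a homotopy equivalence with inverse $v\mapsto v-\omega$. For fixed $\lambda$, as a function of the triple, \eqref{eq:model} is homotopic to
\[
Z:\mathcal{M}_*\times\Omega N\times\Omega^2N\to\mathcal{M}_*,\qquad Z(v,\gamma,\omega)=v+\gamma\cdot\omega.
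\]

\begin{remark}\label{rem:smooth}
Any map from a finite complex to $\mathcal{M}_*$, $\Omega N$ or $\Omega^2N$ is homotopic to a family of admissible maps which is continuous in $C^\infty$. To see this, precompose with a map of the domain which is homotopic to the identity and collapses a neighbourhood of the relevant set, then mollify and project to $N$.
\end{remark}

\section{Preliminary computations}

Our first step is the energy of the models.

\begin{lemma}\label{lem:energy}
For $z=z_{v,\gamma,\omega,\lambda}\in\mathcal{Z}$ we have
\begin{align*}
E[z]&=E[v]+E[\omega]+\frac{\pi}{\log\lambda}\int_0^1|\dot\gamma|^2,\\
\int_\Sigma|\Delta z|^2&\leq\int_\Sigma|\Delta v|^2+C(\Sigma)\lambda^2\Big(\int_{\D_1}|\Delta\omega|^2+\frac{\|\ddot\gamma\|^2_{L^\infty}}{(\log\lambda)^4}\Big).
\end{align*}
\end{lemma}

\begin{proof}
The energy is conformally invariant and the conformal factor is bounded above and below on $\D_1$, so we may use the flat metric there. As $\log|x|$ is harmonic, on the annulus we have
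\[
|\nabla z|^2=\frac{|\dot\gamma|^2}{|x|^2(\log\lambda)^2},\qquad\Delta z=\frac{\ddot\gamma}{|x|^2(\log\lambda)^2}.
\]
Integrate these over $1/\lambda\leq|x|\leq1$ and rescale on the inner disc.
\end{proof}

\begin{lemma}\label{lem:width}
Let $b\in H_*(\mathcal{M}_*)$ and $h\in H_*(\Omega^2N)$ each be carried by one component. There exists $\Lambda(b,h)$ such that $w(Z_*(b\times\rho\times h))\leq\Lambda$ for every $\rho\in H_*(\Omega N)$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:smooth} the three classes are carried by compact admissible families of maps $v$, $\gamma$ and $\omega$. Set $\Lambda=\max E[v]+\max E[\omega]$, which does not depend on $\rho$. For every $\lambda$ the corresponding models carry $Z_*(b\times\rho\times h)$. By Lemma \ref{lem:energy} their energy is at most $\Lambda+C(\rho)/\log\lambda$. Now let $\lambda\to\infty$.
\end{proof}

Next we recall two facts about the extended index.

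\begin{theorem}[\cite{Parker}, \cite{Yin,DGR,HL}]\label{thm:usc}
Let $u_i$ be harmonic maps of bounded energy from a fixed closed surface to $N$. A subsequence converges to a bubble tree $T$, and along it $\limsup I(u_i)\leq I(T)<\infty$.
\end{theorem}

\begin{theorem}[\cite{Viterbo,LS,Chang}]\label{thm:minmax}
Let $f$ be a smooth function on a complete Hilbert manifold. Suppose that $f$ is bounded below, satisfies the Palais--Smale condition and has a Fredholm Hessian at each critical point. Then at the min-max level of any non-zero homology class of degree $k$ there is a critical point of extended index at least $k$.
\end{theorem}

\begin{lemma}\label{lem:index}
Let $\Sigma$ be closed, or a disc with constant boundary values. For each $\Lambda$ there exists $K$ such that $I(T)\leq K$ whenever $E[T]\leq\Lambda$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:usc}, $I$ is bounded on the harmonic maps of energy at most $\Lambda$ from any fixed closed surface, including $\Sp^2$. The number of bubbles is bounded by the energy gap for harmonic spheres \cite{SU}. On the disc the base map is constant by Lemaire's theorem \cite{Lemaire}, so it contributes nothing.
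\end{proof}

We now turn to the loop parameter. Set $L_i=\pi_i(\Omega N)\otimes\Q=\pi_{i+1}(N)\otimes\Q$. Each $L_i$ is finite dimensional. The sum $L=\bigoplus_{i\geq1}L_i$ is a graded Lie algebra, whose bracket is the Whitehead product up to sign.

\begin{theorem}[\cite{MilnorMoore}, \cite{FHJLT}]\label{thm:lie}
The Hurewicz map embeds $L$ in the Pontryagin algebra $H_*(\Omega N)$ and identifies this algebra with the universal enveloping algebra of $L$. Moreover the sum of all solvable ideals of $L$ is finite dimensional.
\end{theorem}

The second statement uses that $N$ has finite Lusternik--Schnirelmann category.

The operation $\gamma\cdot\omega$ makes $H_*(\Omega^2N)$ a module over $H_*(\Omega N)$. It preserves components because $\Omega N$ is connected. Viewing an element of $\Omega^2N$ as a loop in $\Omega N$ gives an evaluation map $\mathrm{ev}:\Omega^2N\times\Sp^1\to\Omega N$, and we set
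\[
\sigma:H_k(\Omega^2N)\to H_{k+1}(\Omega N),\qquad\sigma(h)=\mathrm{ev}_*(h\times[\Sp^1]).
\]
For $\beta\in\Omega^2N$ we write $[\beta]$ for its class in $H_0(\Omega^2N)$, and $\beta$ again for its class in $L_1$.

\begin{lemma}\label{lem:action}
Let $k\geq1$, let $\xi:\Sp^k\to\Omega N$ represent $x\in L_k$ and let $\beta\in\Omega^2N$.
\begin{enumerate}
\item $\sigma(x\cdot h)=\pm[x,\sigma(h)]$ for all homogeneous $h\in H_*(\Omega^2N)$.
\item $\sigma[\beta]=\beta$. If $f$ maps $\Sp^k$ into the component of $\beta$, then $\sigma(f_*[\Sp^k])$ is, up to sign, the class of $f-\beta$ in $\pi_k(\Omega_0^2N)\otimes\Q=L_{k+1}$.
\item The map $s\mapsto\xi(s)\cdot\beta-\beta$ represents $\pm[x,\beta]$. Further, $x\cdot[\beta]=0$ if and only if $[x,\beta]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\Omega N$ by an equivalent topological group $G$. Then $\Omega^2N$ becomes $\Omega G$, the sum becomes the pointwise product, and $\gamma\cdot\omega$ becomes the loop $t\mapsto\gamma\omega(t)\gamma^{-1}$.

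The class $x$ is primitive and inversion sends it to $-x$. So the conjugation map $G\times G\to G$ sends $x\times\rho$ to the graded commutator $[x,\rho]$. Evaluation commutes with conjugation, which gives \textit{1.}

The first claim of \textit{2.} is the definition of $\sigma$. For the second, after a homotopy we can write $f(s)(t)=f_0(s,t)\beta(t)$, where $f_0$ is constant on $\Sp^k\vee\Sp^1$. The image of $[\Sp^k\times\Sp^1]$ is then
\[
f_{0*}[\Sp^k\times\Sp^1]\pm f_{0*}[\Sp^k\times\mathrm{pt}]\,\beta.
\]
The second term is zero, and the first is the Hurewicz image of the class of $f-\beta$.

Applying \textit{1.} and \textit{2.} to $f=\xi\cdot\beta$ gives the first claim of \textit{3.} If $[x,\beta]=0$, then $f-\beta$ has finite order and so $x\cdot[\beta]=f_*[\Sp^k]=0$. The converse follows from \textit{1.}
\end{proof}

\section{Final results}

We can now prove the results of the introduction, using the lemmas of Sections \ref{sec:homology} and \ref{sec:reduction}.

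We write $(\free V,d)$ for the minimal Sullivan model of $N$, see \cite{FHT}. Here $V=\bigoplus_{i\geq2}V^i$ with $V^i$ dual to $\pi_i(N)\otimes\Q$. The differential takes decomposable values, and its quadratic part is dual to the Whitehead product. The Hurewicz map in degree four is dual to the projection $H^4(\free V)\to V^4$. The decomposable elements of degree four lie in $V^2\cdot V^2$ and are closed, so this projection is onto exactly when $dV^4=0$. Since $dV^4\subset V^2\cdot V^3$, we obtain
\begin{equation}\label{eq:hurewicz}
\pi_4(N)\otimes\Q\to H_4(N)\text{ is not injective}\iff dV^4\neq0\iff[L_2,L_1]\neq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By \eqref{eq:hurewicz} there are $\beta\in\Omega^2N$ and $\xi:\Sp^2\to\Omega N$, representing $x\in L_2$, with $[x,\beta]\neq0$. Lemma \ref{lem:closed} gives a class $b\in H_r(\mathcal{M}_*)$ such that
\[
h_j=Z_*(b\times x^j\times[\beta])
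\]
is non-zero in $H_{r+2j}(X)$ for every $j\geq1$. Part \textit{1.} then follows from Lemma \ref{lem:width}.

For \textit{2.} take $\beta$ and the family $\xi$ admissible, and fix a compact admissible family of maps $v$ carrying $b$. The class $x^j$ is carried by the concatenations $\gamma=\xi(s_1)\cdots\xi(s_j)$, $s\in(\Sp^2)^j$, with each factor run in time $1/j$. These satisfy $|\dot\gamma|\leq Cj$ and $|\ddot\gamma|\leq Cj^2$. So by Lemma \ref{lem:energy}, $h_j$ is carried by models with
\[
E_\varepsilon[z]\leq C\Big(1+\frac{j^2}{\log\lambda}+\varepsilon\lambda^2+\varepsilon\lambda^2\frac{j^4}{(\log\lambda)^4}\Big),
\]
where $C$ is independent of $j,\varepsilon,\lambda$. Choose $\lambda=\varepsilon^{-1/2}$. Then $\log\lambda\geq1$ and $j^2\leq2\log\lambda$, so the right hand side is at most $8C$. Increase $\Lambda$ so that $\Lambda\geq8C$.

The functional $E_\varepsilon$ is smooth on the Hilbert manifold $W^{2,2}(\Sigma,N)$, which is homotopy equivalent to $C^0(\Sigma,N)$. It satisfies the Palais--Smale condition \cite{Lamm}, and its Hessian at a critical point is an elliptic operator of order four. So Theorem \ref{thm:minmax} gives \textit{2.} Part \textit{3.} is Lemma \ref{lem:index}.
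\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
By conformal invariance we may take the flat disc. Any two smooth boundary values are smoothly homotopic. Attaching an annulus which carries such a homotopy, and then rescaling, is a homotopy equivalence between the two spaces of maps, and it adds a constant to the energy. The same is true of $u\mapsto u+\beta$ for a fixed admissible $\beta$, if we place rescaled copies of $u$ and $\beta$ on disjoint round discs. So (a) depends neither on the boundary values nor on the component, and we may work in any component of $\Omega^2N$.

Suppose that (b) fails. By Lemma \ref{lem:based} there is a class $h$, carried by one component, such that $\rho\cdot h\neq0$ for classes $\rho\in H_*(\Omega N)$ of arbitrarily high degree. Lemma \ref{lem:width}, with $b$ the class of the constant map, bounds their widths. So (a) fails.

Now suppose that (b) holds and fix $\Lambda$. By Lemma \ref{lem:cover}, $X^{\Lambda+1}$ is a finite union of open sets $U_1,\dots,U_n$ whose inclusions in $X$ factor, up to homotopy, through maps of the form
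\begin{equation}\label{eq:multi}
(\Omega N)^m\to X,\qquad(\gamma_1,\dots,\gamma_m)\mapsto\gamma_1\cdot\beta_1+\dots+\gamma_m\cdot\beta_m.
\end{equation}
By Lemma \ref{lem:nilpotent} there is then an integer $q$ such that any product of $q$ classes in $H^{>0}(X)$ vanishes on each $U_i$. The relative cup product shows that any product of $nq$ such classes vanishes on $X^{\Lambda+1}$.

The space $X$ is homotopy equivalent to the connected H-space $\Omega^2_0N$. Its cohomology is therefore the free graded commutative algebra on the dual of its rational homotopy. This algebra is finitely generated because $N$ is rationally elliptic. So for large $k$ every element of $H^k(X)$ is a sum of products of at least $nq$ classes of positive degree, and it restricts to zero on $X^{\Lambda+1}$. By duality $H_k(X^{\Lambda+1})\to H_k(X)$ is zero, which proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
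The second case follows from Theorem \ref{thm:disc} and Lemma \ref{lem:index}.

In the first case $H^5(N)=0$, so every cocycle in $V^2\cdot V^3$ lies in $dV^4$. By \eqref{eq:hurewicz} and Theorem \ref{thm:closed} it is enough to find a non-zero one. If $b_2,b_3>0$ we take the product of two non-zero closed elements of $V^2$ and $V^3$.

For a four-manifold, $d$ maps $V^3$ onto the kernel of $\mathrm{Sym}^2V^2\to H^4(N)$, so $\dim V^3\geq\binom{b_2+1}{2}-1$. The kernel of $d:V^2\cdot V^3\to\mathrm{Sym}^3V^2$ therefore has dimension at least
\[
b_2\left(\binom{b_2+1}{2}-1\right)-\binom{b_2+2}{3}=\frac{b_2(b_2^2-4)}{3},
\]
which is positive when $b_2\geq3$.
\end{proof}

\section{Homology calculations}\label{sec:homology}

In this section we decide when the homology of the loop parameter survives in the space of all maps.

\subsection{Closed surfaces}

Let $\Sigma$ be closed of genus $g$. Let $X_*\subset X$ be the components of the constant map in $\mathcal{M}_*$ and in $C^0(\Sigma,N)$. These are nilpotent spaces of finite type \cite{HMR}, so Sullivan's theory applies to them \cite{BG}.

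Take bases $a_1,\dots,a_{2g}$ of $H^1(\Sigma)$ and $\nu$ of $H^2(\Sigma)$. Let $W$ be the sum of $2g$ copies of $V$ with degrees lowered by one, and one copy of $V^{\geq3}$ with degrees lowered by two. Write $y_1,\dots,y_{2g}$ and $\bar y$ for the copies of $y\in V$, with $\bar y=0$ if $y\in V^2$. Since $\Sigma$ is formal, the standard model for a space of maps takes the following form.

\begin{theorem}[\cite{Haefliger,BS}]\label{thm:haefliger}
$X$ has the Sullivan model $\free(V\oplus W)$, with the unique differential for which
\[
y\mapsto1\otimes y+\sum_{i=1}^{2g}a_i\otimes y_i+\nu\otimes\bar y
\]
defines a morphism of differential algebras $\free V\to H^*(\Sigma)\otimes\free(V\oplus W)$. Setting $V=0$ gives a model $\free W$ of $X_*$, and this quotient map represents the inclusion $X_*\to X$.
\end{theorem}

Both models are minimal, because the differential of $\free V$ takes decomposable values. Set $r=\dim W^1=2gb_2(N)+\dim V^3$.

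\begin{lemma}\label{lem:closed}
Let $\xi:\Sp^2\to\Omega N$ represent $x\in L_2$, and let $\beta\in\Omega^2N$ satisfy $[x,\beta]\neq0$. There exists $b\in H_r(\mathcal{M}_*)$, carried by one component, such that $Z_*(b\times x^j\times[\beta])$ is a non-zero element of $H_{r+2j}(X)$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\theta$ be the product of the elements of a basis of $W^1$. As $dW^1\subset W^1\cdot W^1$, it is a cocycle in both models. We first show that it is not exact in $\free W$.

Any product of three classes in $H^{>0}(\Sigma)$ is zero, so the differential of $\free W$ is purely quadratic. Hence each monomial in $dW^{\geq2}$ has a factor in $W^{\geq2}$, and setting $W^{\geq2}=0$ is a morphism of differential algebras $\free W\to\free W^1$.

The space $W^1$ has a basis made up of closed elements $y_i$, with $y\in V^2$, and of elements $\bar y$, with $y\in V^3$. The differentials of the second kind are quadratic in the first kind. A product of $r-1$ distinct basis elements omits at most one element of the first kind, so it is closed. Therefore $\theta$ is not exact in $\free W^1$, nor in $\free W$. Choose $b_0\in H_r(X_*)$ with $\langle[\theta],b_0\rangle\neq0$.

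Next consider
\[
f_j:(\Sp^2)^j\to\Omega_0^2N,\qquad f_j(s)=\big(\xi(s_1)\cdots\xi(s_j)\big)\cdot\beta-\beta,
\]
which we may take to be based after a homotopy. By Lemma \ref{lem:action}, its restrictions to the $j$ factors all represent the same non-zero element of $\pi_2(\Omega_0^2N)\otimes\Q$. Let $\zeta\in\pi_2(X_*)\otimes\Q$ be the image of this element under $\omega\mapsto p_0+\omega$.

This last map is composition with a degree one map $\Sigma\to\Sp^2$. The two-cell of $\Sigma$ is attached along a product of commutators, so $\Sp^2\wedge\Sigma\to\Sp^4$ has a right homotopy inverse. It follows that $\pi_2(\Omega^2_0N)\to\pi_2(X_*)$ is injective, and so $\zeta\neq0$. As $W^2$ is dual to $\pi_2(X_*)\otimes\Q$, we can choose $\eta\in W^2$ with $\langle\eta,\zeta\rangle=1$.

In $\free(V\oplus W)$ the element $d\eta$ is decomposable of degree three. Each of its monomials therefore has a factor in $W^1$, and so $\theta\,d\eta=0$. Thus $\theta\eta^j$ is a cocycle, and it defines a class $c_j\in H^{r+2j}(X)$.

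We evaluate $c_j$ using
\[
\mu:X_*\times(\Sp^2)^j\to X_*,\qquad\mu(u,s)=u+f_j(s).
\]
This based map is represented by a morphism $\phi:\free W\to\free W\otimes H^*((\Sp^2)^j)$. Let $e_1,\dots,e_j$ be the generators of $H^2((\Sp^2)^j)$.

The restriction of $\mu$ to $X_*$ is homotopic to the identity, so it induces an automorphism of the minimal model. Also $H^1((\Sp^2)^j)=0$. So $\phi$ maps $W^1$ isomorphically to itself, and $\phi(\theta)=t\theta$ with $t\neq0$. Each sphere factor is mapped to $\zeta$, so
\[
\phi(\eta)=\eta'+e_1+\dots+e_j
\]
for some $\eta'\in\free W$. The coefficient of $e_1\cdots e_j$ in $\phi(\theta\eta^j)$ is then $t\,j!\,\theta$, which gives
\[
\big\langle c_j,\mu_*\big(b_0\times[(\Sp^2)^j]\big)\big\rangle=t\,j!\,\langle[\theta],b_0\rangle\neq0.
\]
Finally, let $b$ be the image of $b_0$ under $u\mapsto u-\beta$. Then $\mu_*(b_0\times[(\Sp^2)^j])=Z_*(b\times x^j\times[\beta])$.
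\end{proof}

\subsection{The disc}

Condition (b) of Theorem \ref{thm:disc} says that $\dim L<\infty$ and $[L_{\mathrm{even}},L_1]=0$.

\begin{lemma}\label{lem:based}
If (b) fails, then there is a class $h\in H_*(\Omega^2N)$, carried by one component, such that $\rho\cdot h\neq0$ for classes $\rho\in H_*(\Omega N)$ of arbitrarily high degree.
\end{lemma}

\begin{proof}
First suppose that $\dim L=\infty$. A finite dimensional graded ideal of $L$ is solvable, since the grading is positive. So by Theorem \ref{thm:lie} some homogeneous $y\in L$ generates an infinite dimensional ideal. By Lemma \ref{lem:action} we have $y=\sigma(h)$, where $h$ is a multiple of the class of a point or of a sphere. The same lemma gives
\[
\sigma\big((x_1\cdots x_j)\cdot h\big)=\pm[x_1,[x_2,\dots[x_j,y]\dots]]
\]
for homogeneous $x_1,\dots,x_j\in L$. These brackets span the ideal generated by $y$, so they are non-zero in infinitely many degrees.

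Otherwise there are $\beta\in\Omega^2N$ and $\xi:\Sp^{2i}\to\Omega N$, representing $x$, with $[x,\beta]\neq0$. By Lemma \ref{lem:action} we can choose $c\in H^{2i}(\Omega^2N)$ with $\langle c,x\cdot[\beta]\rangle=1$. The map $s\mapsto(\xi(s_1)\cdots\xi(s_j))\cdot\beta$ pulls $c$ back to the sum of the $j$ generators of $H^{2i}((\Sp^{2i})^j)$. Hence $\langle c^j,x^j\cdot[\beta]\rangle=j!$, and we may take $h=[\beta]$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Suppose that (b) holds and set $s=\dim L_{\mathrm{odd}}$. Then any product of $ms+1$ classes in $H^{>0}(X)$ pulls back to zero under \eqref{eq:multi}.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $L$ consisting of classes of maps. Let $Y_{\mathrm{odd}}$ be the product of one sphere $\Sp^k$ for each basis element of odd degree $k$. Let $Y_{\mathrm{even}}$ be the product of one space $\Omega\Sp^{k+1}$ for each basis element of even degree $k$. Multiplying the corresponding maps to $\Omega N$ gives a map $Y_{\mathrm{odd}}\times Y_{\mathrm{even}}\to\Omega N$. By Theorem \ref{thm:lie} and the Poincar\'e--Birkhoff--Witt theorem it is an isomorphism on homology. So the kernel of $H^*(\Omega N)\to H^*(Y_{\mathrm{even}})$ is the ideal
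\[
J=H^{>0}(Y_{\mathrm{odd}})\otimes H^*(Y_{\mathrm{even}}),
\]
and $J^{s+1}=0$.

For any $\beta$, Lemma \ref{lem:action} and (b) give $L_{\mathrm{even}}\cdot[\beta]=0$. The image of $H_{>0}(Y_{\mathrm{even}})$ is spanned by products of elements of $L_{\mathrm{even}}$, so it also annihilates $[\beta]$. Dually, the map $\gamma\mapsto\gamma\cdot\beta$ pulls $H^{>0}(\Omega^2N)$ back into $J$.

The map \eqref{eq:multi} factors through a product of $m$ such maps. By the K\"unneth formula it pulls $H^{>0}(X)$ back into $J_1+\dots+J_m$, where $J_i$ is the ideal generated by the $i$th copy of $J$. The $(ms+1)$th power of this ideal is zero.
\end{proof}

\section{Reduction to the models}\label{sec:reduction}

It remains to show that, on the disc, the models account for all families of bounded energy.

\begin{lemma}\label{lem:cover}
Let $X$ be a component of $\Omega^2N$ and let $\Lambda>0$. Then $X^\Lambda$ has a finite cover by open sets $U$ with the following property. There exist $m\geq0$, fixed maps $\beta_1,\dots,\beta_m\in\Omega^2N$ and continuous maps $\gamma_1,\dots,\gamma_m:U\to\Omega N$ such that the inclusion $U\to X$ is homotopic to
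\[
u\mapsto\gamma_1(u)\cdot\beta_1+\dots+\gamma_m(u)\cdot\beta_m.
\]
\end{lemma}

\begin{proof}
Identify the disc conformally with the lower hemisphere of $\Sp^2$ and extend maps by $p_0$. This preserves the energy. It is also a homotopy equivalence from $\Omega^2N$ to the space of maps $\Sp^2\to N$ which send the north pole $o$ to $p_0$.

Let $\mathbb{B}\subset\mathbb{R}^3$ be the open unit ball with the hyperbolic metric $d$, and write $B_R(x)$ for hyperbolic balls. Let $\hat u:\overline{\mathbb{B}}\to\mathbb{R}^l$ be the extension of $u$ described in Appendix \ref{app:extension}, and set $\delta_u=\mathrm{dist}(\hat u,N)$. Fix $\kappa>0$ such that the nearest point projection $P$ is smooth on the $3\kappa$-neighbourhood of $N$. By Lemma \ref{lem:bad} there is an integer $M=M(\Lambda,N)$ such that, for each $u\in X^\Lambda$, the set $\{\delta_u\geq\kappa\}$ is covered by at most $M$ balls of radius one.

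\vspace{2mm}
\textit{Step 1: separating the bubbles.} For $m\geq0$, $R>0$ and $\tau\in[\kappa,2\kappa]$, let $U(m,R,\tau)$ be the set of $u\in X^\Lambda$ for which there exist $x_1,\dots,x_m\in\mathbb{B}$ with
\[
d(x_i,x_j)>10R\ \ (i\neq j),\qquad\delta_u(x_i)>\tau,\qquad\delta_u<\tau\ \text{ on }\overline{\mathbb{B}}\setminus\bigcup_iB_R(x_i).
\]
This set is open, since $\delta_u$ is continuous on $\overline{\mathbb{B}}$ and $\|\delta_u-\delta_v\|_{L^\infty}\leq\|u-v\|_{L^\infty}$.

We claim that finitely many of these sets cover $X^\Lambda$. Fix $M+1$ distinct numbers in $[\kappa,2\kappa]$. Given $u$, start from the cover of $\{\delta_u\geq\kappa\}$ by at most $M$ balls of radius $\varrho=1$. Whenever two centres are within $40\varrho$ of each other, discard one of them and replace $\varrho$ by $41\varrho$. This ends with a cover by balls $B_\varrho(y_i)$ whose centres are more than $40\varrho$ apart, with $\varrho\in\{1,41,\dots,41^M\}$.

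One of our $M+1$ numbers, say $\tau$, differs from the maximum of $\delta_u$ on each closed ball $\overline{B}_\varrho(y_i)$. Keep the balls on which the maximum exceeds $\tau$, and let $x_i$ be points where it is attained. This shows that $u\in U(m,3\varrho,\tau)$ for some $m\leq M$, and proves the claim.

From now on we work in one set $U=U(m,R,\tau)$. We are free to cover it by finitely many smaller open sets.

\vspace{2mm}
\textit{Step 2: choosing the centres continuously.} For $u\in U$ the non-empty sets $\{\delta_u>\tau\}\cap B_R(x_i)$ are the classes of the relation $d(x,y)<2R$ on $\{\delta_u>\tau\}$. So up to order they do not depend on the choice of the $x_i$. Let $c_i(u)$ be the unique minimum point of the proper and strictly convex function
\[
y\mapsto\int_{B_R(x_i)}d(x,y)^2\,(\delta_u(x)-\tau)_+\,\mathrm{dvol}(x).
\]
It lies in $\overline{B}_R(x_i)$, and the unordered set of these points depends continuously on $u$. The balls $\overline{B}_{3R}(c_i(u))$ are disjoint, and $\delta_u<\tau$ outside their interiors.

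Let $Q$ be the connected manifold of ordered $m$-tuples of disjoint closed Euclidean balls in $\mathbb{B}$. Hyperbolic balls are Euclidean balls, so we have a continuous map from $U$ to the quotient of $Q$ by permutations. This quotient is a connected manifold of dimension $4m$, so it is covered by $4m+1$ open sets which are contractible in it. After subdividing $U$ accordingly, our map lifts to a null-homotopic map $q:U\to Q$.

Parametrise the boundary of the $i$th ball of $q(u)$ by $\Sp^2$, using a Euclidean translation and dilation. Let $f_i(u):\Sp^2\to N$ be the restriction of $P\circ\hat u$ to this sphere. The parametrisation is $C(R)$-Lipschitz into $(\mathbb{B},d)$, so by \eqref{eq:lipschitz} the maps $f_i(u)$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem we can subdivide $U$ again so that each $f_i(u)$ is uniformly within $\kappa$ of a fixed map. Projecting straight lines to $N$ shows that $f_i:U\to C^0(\Sp^2,N)$ is homotopic to a constant $\beta_i$. As $N$ is connected we may take $\beta_i(o)=p_0$.

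\vspace{2mm}
\textit{Step 3: deforming to a model.} For $q\in Q$ let $A_q$ be $\overline{\mathbb{B}}$ with the interiors of the balls removed, and set
\[
\mathcal{F}=\{(q,F):q\in Q,\ F\in C^0(A_q,N),\ F(o)=p_0\}.
\]
Locally in $q$ the domains $A_q$ can be identified by diffeomorphisms which fix $\partial\mathbb{B}$ and respect the parametrisations of the inner spheres. This gives $\mathcal{F}$ its topology. Restriction to a subcomplex is a Hurewicz fibration, and over a metrisable base this property is local. So restriction to the inner spheres is a fibration
\[
\mathcal{F}\to Q\times C^0(\Sp^2,N)^m.
\]

By Step 2 the projection of the map $u\mapsto(q(u),P\circ\hat u)$ is homotopic to a constant $(q_0,\beta_1,\dots,\beta_m)$. Lift this homotopy. We obtain maps $F_u:A_{q_0}\to N$, continuous in $u$, which equal $\beta_i$ on the $i$th inner sphere. Since $P\circ\hat u=u$ on $\partial\mathbb{B}$, the map $u\mapsto F_u|_{\partial\mathbb{B}}$ is homotopic to the inclusion of $U$.

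Fix paths $\ell_i$ in $A_{q_0}$ from $o$ to the north poles of the inner spheres. The domain $A_{q_0}$ is simply connected, and $\partial\mathbb{B}$ is homologous to the sum of the inner spheres. By the Hurewicz theorem there is a based homotopy in $A_{q_0}$ from $\partial\mathbb{B}$ to the sum of the inner spheres attached along the $\ell_i$. Composing this fixed homotopy with $F_u$ proves the lemma, with $\gamma_i(u)=F_u\circ\ell_i$.
\end{proof}

\appendix

\section{Bounds on the hyperbolic extension}\label{app:extension}

For $u\in C^0(\Sp^2,N)$ and $x\in\mathbb{B}$ set
\[
\hat u(x)=\frac1{4\pi}\int_{\Sp^2}\Big(\frac{1-|x|^2}{|x-y|^2}\Big)^2u(y)\,\mathrm{d}y.
\]
This is the mean of $u\circ\psi$, for any M\"obius transformation $\psi$ of $\mathbb{B}$ with $\psi(0)=x$. In particular the kernel has mass one. For $x=(1-t)p$, with $p\in\Sp^2$, the kernel is at most $Ct^2(t+|p-y|)^{-4}$. So $\hat u$ extends continuously to $\overline{\mathbb{B}}$ with boundary values $u$, and $\|\hat u-\hat v\|_{L^\infty}\leq\|u-v\|_{L^\infty}$. Differentiating at $x=0$ and using M\"obius invariance gives
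\begin{equation}\label{eq:lipschitz}
|\hat u(x)-\hat u(x')|\leq C(N)\,d(x,x').
\end{equation}
Estimates of the following kind are due to Bourgain, Brezis and Mironescu \cite{BBM}, see also \cite{VS}. We include the short proof.

\begin{lemma}\label{lem:bad}
Let $\kappa>0$ and $u\in C^0\cap W^{1,2}(\Sp^2,N)$. Then $\{\delta_u\geq\kappa\}$ is covered by at most $C(N,\kappa)E[u]$ hyperbolic balls of radius one.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}$ be the Hardy--Littlewood maximal function of $|\nabla u|$. Summing the Poincar\'e inequality over dyadic scales gives
\[
\int_{|y-p|<s}|u(y)-u(p)|\,\mathrm{d}y\leq Cs^3\mathfrak{m}(p)
\]
for all $s>0$. Together with the bound on the kernel, this gives
\[
\delta_u((1-t)p)\leq|\hat u((1-t)p)-u(p)|\leq C\sum_{i\geq0}\frac{t^2}{(2^it)^4}(2^it)^3\mathfrak{m}(p)\leq Ct\,\mathfrak{m}(p).
\]
The hyperbolic volume element is at most $8t^{-3}\,\mathrm{d}t\,\mathrm{d}p$. So by the maximal inequality
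\[
\mathrm{vol}\{\delta_u\geq\kappa/2\}\leq\int_{\Sp^2}\int_{\kappa/(2C\mathfrak{m}(p))}^\infty\frac{8}{t^3}\,\mathrm{d}t\,\mathrm{d}p\leq\frac{C'}{\kappa^2}\int_{\Sp^2}\mathfrak{m}^2\leq\frac{C''}{\kappa^2}E[u].
\]
Take a maximal subset of $\{\delta_u\geq\kappa\}$ whose points are at distance at least one from each other. The unit balls about these points cover $\{\delta_u\geq\kappa\}$. By \eqref{eq:lipschitz}, the balls of some radius $c(N,\kappa)\in(0,1/2)$ about them lie in $\{\delta_u\geq\kappa/2\}$. These smaller balls are disjoint, so the volume estimate bounds their number.
\end{proof}

\end{document}
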